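\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Non-monotonicity for Dirac--Coulomb operators]{Non-monotonicity results for the lowest eigenvalue of Dirac--Coulomb operators in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a nonnegative measure $\mu$ on $\R^3$ of total mass at most $1$, we study how the lowest eigenvalue of the Dirac operator with potential $-\mu*|x|^{-1}$ changes when $\mu$ is pushed forward by a contraction. For the Schr\"odinger operator, this eigenvalue cannot increase, by results of Lieb and Simon~\cite{LS} and Lieb~\cite{L}. Esteban, Lewin, and S\'er\'e~\cite{ELS3} conjectured that the same holds for the Dirac operator, and Ammari and Qiu~\cite{AQ} recently proved this for constant maps. We show that the conjecture is false. For every total charge in $(\sqrt3/2,1]$, we obtain two configurations of the same point nuclei, at most ten in number, such that all internuclear distances are smaller in the second configuration, while its lowest eigenvalue is larger. We also obtain examples with smooth charge densities. The increase comes from the interaction between two chiral groups of nuclei of very different sizes.
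\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Let $\mu$ be a nonzero, nonnegative, finite Borel measure on $\R^3$ and $V_\mu:=\mu*|x|^{-1}$ be its Coulomb potential. A relativistic electron in the field of the nuclear charge $\mu$ is described by the operator $D_0-V_\mu$ in $L^2(\R^3,\C^4)$, where
$$D_0:=-i\alpha\cdot\nabla+\beta,\qquad\alpha_j:=\begin{pmatrix}0&\sigma_j\\\sigma_j&0\end{pmatrix},\qquad\beta:=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},$$
and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Its ground state energy is
\begin{equation}\label{MinMax}
\lambda_1(\mu):=\inf_{\varphi\ne0}\,\sup_{\chi}\frac{\langle\psi,(D_0-V_\mu)\psi\rangle}{\|\psi\|_{L^2}^2},\qquad\psi=\begin{pmatrix}\varphi\\\chi\end{pmatrix},\quad\varphi,\chi\in C^\infty_c(\R^3,\C^2).
\end{equation}
When every atom of $\mu$ has mass less than $1$, Esteban, Lewin, and S\'er\'e~\cite[Theorems~1 and~4]{ELS1} proved the following facts:
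\begin{itemize}
\item[(F1)] The operator $D_0-V_\mu$ on $C^\infty_c(\R^3,\C^4)$ has exactly one self-adjoint extension with domain in $H^{1/2}(\R^3,\C^4)$.
\item[(F2)] If $\lambda_1(\mu)>-1$, then $\lambda_1(\mu)$ is the lowest eigenvalue of this extension in $(-1,1)$. If $\mu(\R^3)\le9/10$, then $\lambda_1(\mu)\ge0$.
\end{itemize}
For a single point nucleus, $\lambda_1(\nu\delta_0)=\sqrt{1-\nu^2}$.

\smallskip
In the nonrelativistic theory, bringing the nuclei closer together can only lower the energy of the electron. More precisely, by the work of Lieb and Simon~\cite{LS} and Lieb~\cite{L} (see also Hoffmann-Ostenhof~\cite{HO}), the lowest eigenvalue of $-\frac12\Delta-V_\mu$ does not increase when $\mu$ is replaced by its pushforward $f_*\mu$ under a contraction, that is, a $1$-Lipschitz map $f:\R^3\to\R^3$. This article concerns the relativistic counterpart of this result, which is the monotonicity conjecture of Esteban, Lewin, and S\'er\'e~\cite[Conjecture~3]{ELS3}:
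\begin{itemize}
\item[(M)] If $\mu(\R^3)\le1$ and $f$ is a contraction, then $\lambda_1(f_*\mu)\le\lambda_1(\mu)$.
\end{itemize}

\smallskip
As observed in~\cite{ELS3}, (M) holds when both $\mu$ and $f$ are radial. When $f$ is constant, (M) states that a point charge minimizes $\lambda_1$ among measures of given mass. This case was conjectured by Klaus~\cite{Kl} and Briet and Hogreve~\cite{BH} for two nuclei and by Esteban, Lewin, and S\'er\'e~\cite{ELS1,ELS2} in general. It was recently proved by Ammari and Qiu~\cite{AQ} for every total charge up to $1$. To our knowledge, (M) has remained open for general contractions.

\smallskip
Our first result disproves (M), for the map which folds the space along a plane:

\begin{theorem}\label{Th1}
Let $f(x):=(x_1,x_2,|x_3|)$. For every $\nu\in(\sqrt3/2,9/10)$ and $\varepsilon>0$, there exists a nonnegative measure $\mu$ supported on at most nine points such that $\nu-\varepsilon<\mu(\{0\})\le\mu(\R^3)<\nu+\varepsilon$ and
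$$0<\lambda_1(\mu)<\lambda_1(f_*\mu).$$
\end{theorem}

Our second result shows that the failure persists for every total charge above $\sqrt3/2$, for strict contractions, and for extended nuclei:

\begin{theorem}\label{Th2}
For every $\bar\nu\in(\sqrt3/2,1]$, there exist $M\le10$, positive numbers $\theta_1,\dotsc,\theta_M$ with sum $\bar\nu$, and points $X_1,\dotsc,X_M,Y_1,\dotsc,Y_M\in\R^3$ such that $|Y_i-Y_j|<|X_i-X_j|$ for all $i\ne j$ and
$$0<\lambda_1\Big(\sum_{i=1}^M\theta_i\delta_{X_i}\Big)<\lambda_1\Big(\sum_{i=1}^M\theta_i\delta_{Y_i}\Big).$$
Furthermore, there exist a nonnegative measure $\mu$ of mass $\bar\nu$ and a contraction $f$ such that both $\mu$ and $f_*\mu$ have densities in $C^\infty_c(\R^3)$ and $0<\lambda_1(\mu)<\lambda_1(f_*\mu)$.
\end{theorem}

These theorems do not decide whether (M) holds for total charges at most $\sqrt3/2$, for two nuclei, or for dilations.

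\smallskip
Let us describe the proofs. We place a cluster of nuclei of total charge $\nu$ and size $R$ at the origin, together with some light nuclei at fixed positions. Set $s:=\sqrt{1-\nu^2}$. In Section~\ref{Sec2}, we show that replacing the cluster by its mirror image changes $\lambda_1$ by a nonzero multiple of $\tau\,\cC\,R^{2s}$, up to an error $o(R^{2s})$. The number $\tau$ depends only on the cluster and measures how differently it scatters the two chiral components of the electron. The number $\cC$ depends only on the outer nuclei and measures the imbalance between these two components at the origin. The ordinary electrostatic effect of the reflection is $O(R)$, and $R=o(R^{2s})$ precisely when $\nu>\sqrt3/2$. Since the handedness of the cluster is at our disposal, it remains to find positive charges for which $\tau\ne0$ and $\cC\ne0$.

\smallskip
For this step, which is carried out in Section~\ref{Sec3}, we adapt the method used by V\'etois and Zeitler~\cite{VZ} for the sixth-order $Q$-curvature. They write a nonlinear function of a Riesz potential as an integral against several copies of the underlying measure, and they disprove a conjectured sign by evaluating this integral on point masses with adjustable weights. We do so for the quartic parts of $\tau$ and $\cC$. Unlike the polynomial in~\cite{VZ}, our integrands are not explicit. We show that they are nonzero by integrating them against four rapidly oscillating signed densities, whose joint effect is that of a potential acting with opposite signs on the two chiral components. Theorems~\ref{Th1} and~\ref{Th2} are then proved in Sections~\ref{Sec4} and~\ref{Sec5}.

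\smallskip
Several of our ingredients have a history of their own. The value $\sqrt3/2$ is the classical threshold for the essential self-adjointness of $D_0-\nu/|x|$ (see Thaller~\cite{T}). The structure of the domain above this threshold, which we reprove in Lemma~\ref{Lem1}, is known; see for instance Esteban, Lewin, and S\'er\'e~\cite{ELS0} and Cassano and Pizzichillo~\cite{CP}. The power $R^{2s}$ is familiar in physics from finite nuclear size corrections (see Shabaev~\cite{S}). The chirality of the electron at a nucleus also governs parity violation in chiral molecules (see Hegstrom, Rein, and Sandars~\cite{HRS}). In our examples, a chiral cluster of charges plays the role which the weak interaction plays there.

\section{An asymptotic formula for $\lambda_1$}\label{Sec2}

In Sections~\ref{Sec2}--\ref{Sec4}, we fix $\nu\in(\sqrt3/2,9/10)$ and set
$$s:=\sqrt{1-\nu^2}<\frac12,\qquad\kappa:=\frac{\nu}{1+s}=\frac{1-s}{\nu},\qquad h:=-i\alpha\cdot\nabla-\frac{\nu}{|x|},\qquad H_0:=h+\beta.$$
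We write $r:=|x|$ and $A:=\alpha\cdot x/r$. Scalar products are antilinear in the first variable. Signed measures are real, and $\|\rho\|$ denotes the total variation of $\rho$. For $v\in\C^4$, the functions
$$\Psi_v:=r^{s-1}(1+i\kappa A)v\qquad\text{and}\qquad\Phi_v:=r^{-s-1}(1+i\kappa^{-1}A)v$$
are annihilated by $h$ in $\R^3\setminus\{0\}$, since $\alpha\cdot\nabla(r^av)=ar^{a-1}Av$ and $\alpha\cdot\nabla(r^aAv)=(a+2)r^{a-1}v$. The lowest point of the spectrum of $H_0$ in $(-1,1)$ is the isolated eigenvalue $s$, whose eigenspace is the two-dimensional space $\{e^{-\nu r}\Psi_v:\beta v=v\}$ (see~\cite[Section~7.4]{T}). We let
$$v_0:=(1,0,0,0)^T\qquad\text{and}\qquad\psi_0:=e^{-\nu r}\Psi_{v_0}.$$

\smallskip
We will use three symmetries.
\begin{itemize}
\item The chirality matrix $\gamma:=-i\alpha_1\alpha_2\alpha_3$ is Hermitian, has the eigenvalues $\pm1$ with multiplicity two, commutes with each $\alpha_j$, and anticommutes with $\beta$. Thus it commutes with $h$, and $\gamma\Psi_v=\Psi_{\gamma v}$.
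\item The time reversal $\mathcal K\psi:=\operatorname{diag}(\sigma_2,\sigma_2)\overline\psi$ is antiunitary and commutes with $h$, $\beta$, $\gamma$, and all real potentials. Moreover, $\mathcal K\Psi_v=\Psi_{\mathcal Kv}$. Since $\mathcal K^2=-1$, every finite-dimensional $\mathcal K$-invariant space has even dimension.
\item Let $\mathcal R_j$ be the reflection which changes the sign of $x_j$, and let $S_j:=\beta\gamma\alpha_j$. The unitary map $\psi\mapsto S_j\psi\circ\mathcal R_j$ commutes with $h$ and $\beta$, anticommutes with $\gamma$, and sends $\Psi_v$ to $\Psi_{S_jv}$. Note that $S_3v_0=v_0$.
\end{itemize}

\smallskip
Let $X:=H^{1/2}(\R^3,\C^4)$ and $\dot X:=\dot H^{1/2}(\R^3,\C^4)$, so that $X\subset\dot X$ and $\dot X^*\subset X^*$ continuously. Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$ gives, for every finite signed measure $\eta$,
\begin{equation}\label{Kato}
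\int_{\R^3}|V_\eta|\,|u|^2\,dx\le\frac\pi2\|\eta\|\,\|u\|_{\dot X}^2.
\end{equation}
We also use the bound $\|r^{-1/2}D^{-1}r^{-1/2}\|_{L^2\to L^2}\le1$. It holds for $D=D_0$ by~\cite{Ka} (see also~\cite{ADV}), and hence for $D=-i\alpha\cdot\nabla$ by scaling. Since $\nu<1$, the formula
$$\Big(D-\frac\nu r\Big)^{-1}=D^{-1}+\nu D^{-1}r^{-1/2}\big(1-\nu r^{-1/2}D^{-1}r^{-1/2}\big)^{-1}r^{-1/2}D^{-1}$$
shows that $H_0:X\to X^*$ and $h:\dot X\to\dot X^*$ are isomorphisms. For $z$ in the resolvent set of $H_0$, the operator $G_z:=(H_0-z)^{-1}$ is then bounded from $X^*$ to $X$, because $G_z=H_0^{-1}+zH_0^{-2}+z^2H_0^{-1}G_zH_0^{-1}$.

\smallskip
Fix $\delta\in(0,s)$ such that $s$ is the only point of the spectrum of $H_0$ in $[s-\delta,s+\delta]$, and let $\Gamma$ be the circle $|z-s|=\delta$. If $\|\eta\|$ is sufficiently small, then \eqref{Kato} and a Neumann series show that $H:=H_0-V_\eta$ satisfies
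\begin{equation}\label{Resolvent}
\|(H-z)^{-1}\|_{X^*\to X}\le C\qquad\forall z\in\Gamma\cup[0,s-\delta],
\end{equation}
with $C$ independent of $\eta$. The restriction of $H$ to $\{\psi\in X:H\psi\in L^2\}$ has a bounded symmetric inverse, so it is self-adjoint. When $\nu\delta_0+\eta\ge0$, it is the extension in (F1). The projection
$$P_H:=-\frac1{2\pi i}\oint_\Gamma(H-z)^{-1}\,dz$$
depends continuously on $\eta$, and therefore has rank two. By time reversal symmetry, $H$ has a single eigenvalue $E_H$ inside $\Gamma$. It follows from (F2) and \eqref{Resolvent} that
\begin{equation}\label{Lowest}
\lambda_1(\nu\delta_0+\eta)=E_H>0\qquad\text{if $\nu\delta_0+\eta\ge0$ and $\|\eta\|$ is small.}
\end{equation}
Finally, for $E$ inside $\Gamma$, we have
\begin{equation}\label{Reduced}
G^\perp_{H,E}(H-E)=1-P_H\quad\text{on }X,\qquad\text{where}\quad G^\perp_{H,E}:=\frac1{2\pi i}\oint_\Gamma(H-z)^{-1}\frac{dz}{z-E}.
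\end{equation}

\smallskip
Let $\cD:=\{\psi\in X:h\psi\in L^2\}$ be the domain of $H_0$, with the norm $\|\psi\|_\cD:=\|H_0\psi\|_{L^2}$.

\begin{lemma}\label{Lem1}
For every $\psi\in\cD$, there exists a unique $\bv(\psi)\in\C^4$ such that $\psi-\Psi_{\bv(\psi)}\in\dot H^1(\R^3,\C^4)$. Moreover,
$$|\bv(\psi)|+\|\nabla(\psi-\Psi_{\bv(\psi)})\|_{L^2}\le C\|\psi\|_\cD.$$
\end{lemma}

\begin{proof}
Uniqueness holds because $\nabla\Psi_v$ is not square integrable near $0$ when $v\ne0$. For existence, let $K:=1+\gamma\alpha\cdot(-ix\times\nabla)$, acting in $L^2(\Sph^2,\C^4)$. We recall from~\cite[Section~4.6]{T} that $K$ anticommutes with $A$, that its spectrum is $\mathbb Z\setminus\{0\}$ with finite multiplicities, and that $\ker(K^2-1)=\{v+Aw:v,w\in\C^4\}$. With $t:=\ln r$ and $u:=r\psi$, we have
$$r^2h\psi=-iA(\partial_t-\Lambda)u,\qquad\text{where}\quad\Lambda:=K+i\nu A\quad\text{and}\quad\Lambda^2=K^2-\nu^2.$$
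On $\ker(K^2-k^2)$, the operator $\Lambda$ is diagonalizable with eigenvalues $\pm s_k$, where $s_k:=\sqrt{k^2-\nu^2}$. Here $s_1=s<1/2$ and $s_k>\sqrt3$ for $k\ge2$. The identity $(z-\Lambda)^{-1}=(z+\Lambda)(z^2-K^2+\nu^2)^{-1}$ thus shows that $(|z|+|K|)(z-\Lambda)^{-1}$ is uniformly bounded on the line $\re z=1/2$.

The norm of $e^{-t/2}r^2h\psi$ in $L^2(\R\times\Sph^2)$ equals $\|h\psi\|_{L^2(\R^3)}$. By a Fourier transform in $t$, we obtain $u_1$ such that
$$(\partial_t-\Lambda)u_1=(\partial_t-\Lambda)u\qquad\text{and}\qquad\|e^{-t/2}u_1\|_{H^1(\R\times\Sph^2)}\le C\|h\psi\|_{L^2}.$$
The function $\psi_1:=u_1/r$ then satisfies $\|\nabla\psi_1\|_{L^2}+\|\psi_1/r\|_{L^2}\le C\|\psi\|_\cD$.

By Kato's inequality, $u\in L^2(\R\times\Sph^2)$. Hence $u-u_1$ is square integrable on $\{t<0\}$, and $e^{-t/2}(u-u_1)$ is square integrable on $\{t>0\}$. Its component in $\ker(K^2-k^2)$ is a combination of $e^{s_kt}$ and $e^{-s_kt}$, and only exponents in $(0,1/2)$ are compatible with these bounds. Therefore $\psi-\psi_1=\Psi_v$ for some $v\in\C^4$. Taking $L^2$ norms on the unit ball gives the bound on $|v|$.
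\end{proof}

We can now define the two chirality coefficients. Let $\cA:=\{r_0\le|x|\le1/r_0\}$, where $r_0\in(0,1)$ will be chosen in Section~\ref{Sec3}, and let $\cM$ be the space of finite signed measures supported in $\cA$. We call $\rho\in\cM$ \emph{small} if $\|\rho\|$ is less than a suitable constant depending only on $\nu$ and $r_0$.

\smallskip
For $y\in\cA$ and $\psi\in\cD$, we use Lemma~\ref{Lem1} and Hardy's inequality in $B(y,r_0/2)$, and the $L^2$ bound on $\psi$ elsewhere, to obtain
\begin{equation}\label{Relative}
\big\||x-y|^{-1}\psi\big\|_{L^2}\le C\|\psi\|_\cD.
\end{equation}
Consequently, for small $\rho\in\cM$, the series
\begin{equation}\label{OuterSeries}
\psi_\rho:=P_{H_0-V_\rho}\psi_0=\sum_{n=0}^\infty\frac1{2\pi i}\oint_\Gamma(G_zV_\rho)^n\psi_0\,\frac{dz}{z-s}
\end{equation}
converges in $\cD$, and $\psi_\rho\ne0$. We define
$$\cC(\rho):=\langle\bv(\psi_\rho),\gamma\bv(\psi_\rho)\rangle.$$

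\smallskip
Next, for $\rho\in\cM$, we let $W_\rho:=V_\rho-\rho(\R^3)/r$. Then
\begin{equation}\label{Dipole}
|W_\rho(x)|\le\int_\cA\frac{|y|}{|x|\,|x-y|}\,d|\rho|(y).
\end{equation}
Since $|\Psi_v|^2=(1+\kappa^2)r^{2s-2}|v|^2$ and $0<s<1/2$, this gives $\int|W_\rho|\,|\Psi_v|^2\le C\|\rho\|\,|v|^2$. By \eqref{Kato} and the Cauchy--Schwarz inequality, we obtain $\|W_\rho\Psi_v\|_{\dot X^*}\le C\|\rho\|\,|v|$. For small $\rho$, we may therefore define a Hermitian $4\times4$ matrix $T(\rho)$ by
\begin{align}
\langle v,T(\rho)v\rangle&:=\langle\Psi_v,W_\rho\Psi_v\rangle+\langle W_\rho\Psi_v,(h-W_\rho)^{-1}W_\rho\Psi_v\rangle\nonumber\\
&\phantom{:}=\sum_{n=0}^\infty\langle\Psi_v,W_\rho(h^{-1}W_\rho)^n\Psi_v\rangle.\label{InnerSeries}
\end{align}
This matrix commutes with $\gamma$ and $\mathcal K$, so it is scalar on each eigenspace of $\gamma$. Thus
$$T(\rho)=\tau_0(\rho)+\tau(\rho)\gamma$$
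for some real numbers $\tau_0(\rho)$ and $\tau(\rho)$. The reflection symmetry gives $T((\mathcal R_j)_*\rho)=S_jT(\rho)S_j^{-1}$, that is,
\begin{equation}\label{Parity}
\tau_0((\mathcal R_j)_*\rho)=\tau_0(\rho)\qquad\text{and}\qquad\tau((\mathcal R_j)_*\rho)=-\tau(\rho).
\end{equation}

\smallskip
The main result of this section is the following expansion:

\begin{proposition}\label{Pr1}
Let $\rho,\rho'\in\cM$ be small and nonnegative. For $R>0$, let $\rho'_R$ be the pushforward of $\rho'$ by $x\mapsto Rx$, and let $\mu_R:=(\nu-\|\rho'\|)\delta_0+\rho'_R+\rho$. Then, as $R\to0$,
$$\lambda_1(\mu_R)=\lambda_1(\nu\delta_0+\rho)-\frac{\tau_0(\rho')|\bv(\psi_\rho)|^2+\tau(\rho')\,\cC(\rho)}{\|\psi_\rho\|_{L^2}^2}\,R^{2s}+o(R^{2s}).$$
\end{proposition}

\begin{proof}
Let $W:=W_{\rho'}$, $W_R(x):=R^{-1}W(x/R)$, $H:=H_0-V_\rho$, and $H_R:=H-W_R=D_0-V_{\mu_R}$. Let $E:=E_H$ and $E_R:=E_{H_R}$. By \eqref{Lowest}, these are the two values of $\lambda_1$ in the statement. The bound \eqref{Resolvent} holds for $H_R$ uniformly in $R$.

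Using Lemma~\ref{Lem1}, we write $\psi:=\psi_\rho/\|\psi_\rho\|_{L^2}=\Psi_v+\psi_1$, where $\psi_1\in\dot H^1$. Scaling, \eqref{Dipole}, and Hardy's inequality give
\begin{equation}\label{Pr1Eq1}
\int_{\R^3}|W_R|\,|\Psi_v|^2\,dx\le CR^{2s}\qquad\text{and}\qquad\int_{\R^3}|W_R|\,|\psi_1|^2\,dx\le CR.
\end{equation}
In particular, $\|W_R\psi_1\|_{\dot X^*}\le CR^{1/2}$ by \eqref{Kato}.

Let $\phi:=(h-W)^{-1}W\Psi_v\in\dot X$. Given $\epsilon\in(0,1)$, we choose $\tilde\phi\in C^\infty_c(\R^3,\C^4)$ such that $\|\tilde\phi-\phi\|_{\dot X}\le\epsilon$, and we set
$$\phi_R(x):=R^{s-1}\tilde\phi(x/R),\qquad u_R:=\psi+\phi_R,\qquad g_R:=(H_R-E)u_R.$$
Below, the constants in $O(\cdot)$ do not depend on $\epsilon$, and $o(\cdot)$ refers to $R\to0$ with $\epsilon$ fixed. We have $\|\phi_R\|_{\dot X}=O(R^s)$ and $\|\phi_R\|_{L^2}=o(R^s)$. Since $H\psi=E\psi$,
$$g_R=\big((h-W_R)\phi_R-W_R\Psi_v\big)-W_R\psi_1+(\beta-V_\rho-E)\phi_R.$$
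The first term equals $R^{s-2}\big((h-W)(\tilde\phi-\phi)\big)(x/R)$, whose norm in $\dot X^*$ is $O(\epsilon R^s)$. The second term is $o(R^s)$ in $\dot X^*$ because $s<1/2$. The third term is $o(R^s)$ in $L^2$ because $V_\rho$ is bounded near $0$. Hence
\begin{equation}\label{Pr1Eq2}
\|g_R\|_{X^*}=O(\epsilon R^s)+o(R^s).
\end{equation}
Using $(H_R-E)\psi=-W_R\psi$ together with \eqref{Pr1Eq1} and \eqref{Pr1Eq2}, we obtain
\begin{align}
\langle u_R,g_R\rangle&=-\langle W_R\psi,\psi+\phi_R\rangle+\langle\phi_R,g_R\rangle\nonumber\\
&=-R^{2s}\big(\langle W\Psi_v,\Psi_v+\tilde\phi\rangle+O(\epsilon)+o(1)\big)\nonumber\\
&=-R^{2s}\big(\langle v,T(\rho')v\rangle+O(\epsilon)+o(1)\big).\label{Pr1Eq3}
\end{align}
On the other hand, \eqref{Reduced} gives $(1-P_{H_R})u_R=G^\perp_{H_R,E}\,g_R$, and $G^\perp_{H_R,E}$ is uniformly bounded from $X^*$ to $X$. It follows that $\|P_{H_R}u_R\|_{L^2}\to1$ and
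\begin{equation}\label{Pr1Eq4}
\langle u_R,g_R\rangle=(E_R-E)\|P_{H_R}u_R\|_{L^2}^2+O\big(\|g_R\|_{X^*}^2\big).
\end{equation}
We combine \eqref{Pr1Eq2}--\eqref{Pr1Eq4} and let $R\to0$, then $\epsilon\to0$. This gives $R^{-2s}(E_R-E)\to-\langle v,T(\rho')v\rangle$, which is the claimed formula.
\end{proof}

\section{An integral formula for the chirality coefficients}\label{Sec3}

Let $F$ denote either $\tau$ or $\cC$, and let $\rho_1,\dotsc,\rho_4\in\cM$. By \eqref{OuterSeries} and \eqref{InnerSeries}, the function
$$(\epsilon_1,\dotsc,\epsilon_4)\mapsto F(\epsilon_1\rho_1+\dotsb+\epsilon_4\rho_4)$$
is real analytic near $0\in\R^4$. We denote its coefficient of $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ by $F_4[\rho_1,\dotsc,\rho_4]$, and we define
$$K_F(y_1,\dotsc,y_4):=F_4[\delta_{y_1},\dotsc,\delta_{y_4}]\qquad\forall y_1,\dotsc,y_4\in\cA.$$
When the other three measures are fixed, $\rho_j$ enters $F_4$ linearly, through expressions $\langle u,W_{\rho_j}u'\rangle$ if $F=\tau$ and through contour integrals of expressions $\langle u_z,V_{\rho_j}u'_z\rangle$ if $F=\cC$. The bounds \eqref{Kato}, \eqref{Relative}, and \eqref{Dipole} allow us to apply Fubini's theorem to each measure in turn. We obtain the iterated integral
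\begin{equation}\label{Integral}
F_4[\rho_1,\dotsc,\rho_4]=\int_\cA\!\dotsi\!\int_\cA K_F(y_1,\dotsc,y_4)\,d\rho_1(y_1)\dotsm d\rho_4(y_4).
\end{equation}

\smallskip
Let $\R^3_+:=\{x_3>0\}$. We will deduce the following result from \eqref{Integral}:

\begin{proposition}\label{Pr2}
If $r_0$ is sufficiently small, then for each $F\in\{\tau,\cC\}$, there exist $y_1,\dotsc,y_4\in\cA\cap\R^3_+$ and arbitrarily small positive numbers $\epsilon_1,\dotsc,\epsilon_4$ such that
$$F(\epsilon_1\delta_{y_1}+\dotsb+\epsilon_4\delta_{y_4})\ne0.$$
\end{proposition}

We need two lemmas. The first one shows that four oscillating scalar potentials act together like a potential of the form $b\gamma$. Let
$$k_1:=(1,0,0),\quad k_2:=(0,1,0),\quad k_3:=(1,0,1),\quad k_4:=(-2,-1,-1).$$
These vectors have sum zero, any three of them are linearly independent, and $\det(k_1,k_2,k_3)=1$. Let $\Omega$ be a bounded open set with $0\notin\overline\Omega$, and let $b,\chi\in C^\infty_c(\Omega,\R)$ be such that $\chi=1$ on the support of $b$. For $N\ge1$, we set
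\begin{equation}\label{Oscillating}
U_j:=2\chi\cos(Nk_j\cdot x)\quad\text{for }j\in\{1,2,3\}\qquad\text{and}\qquad U_4:=2b\sin(Nk_4\cdot x).
\end{equation}

\begin{lemma}\label{Lem2}
Let $G$ be either $h^{-1}$ or $G_z$ with $z\in\Gamma$, and let $\zeta,\zeta'\in C^\infty(\Omega,\C^4)$. For a nonempty set $I\subset\{1,2,3,4\}$, let
$$\Sigma_I:=\sum\langle\zeta',U_{i_n}G\dotsm GU_{i_2}GU_{i_1}\zeta\rangle,$$
where the sum runs over all orderings $(i_1,\dotsc,i_n)$ of $I$. Then $\Sigma_I=O(N^{-4})$ if $I\ne\{1,2,3,4\}$, and
$$\Sigma_{\{1,2,3,4\}}=\frac2{9N^3}\int_\Omega b\,\langle\zeta',\gamma\zeta\rangle\,dx+O(N^{-4})$$
as $N\to\infty$, uniformly for $z\in\Gamma$ and for $\zeta,\zeta'$ in bounded subsets of $C^\infty(\Omega,\C^4)$.
\end{lemma}

\begin{proof}
Let $L$ be $h$ or $H_0-z$, according to the choice of $G$. Then $GLu=u$ for $u\in C^\infty_c(\Omega,\C^4)$. Moreover, $G$ is bounded from $L^2(\Omega)$ to $L^2(\Omega)$; for $G=h^{-1}$, this follows from the embedding $\dot X\subset L^3$.

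For $p\ne0$, let $\Theta_p:=\alpha\cdot p/|p|^2$, which is the inverse of $\alpha\cdot p$. Given $a\in C^\infty_c(\Omega,\C^4)$, we set
$$a_N:=\sum_{j=0}^4(-1)^jN^{-j-1}(\Theta_pL)^j\Theta_pa.$$
A telescoping sum gives $L(e^{iNp\cdot x}a_N)=e^{iNp\cdot x}\big(a+N^{-5}(L\Theta_p)^5a\big)$. Therefore
\begin{equation}\label{WKB}
G(e^{iNp\cdot x}a)=e^{iNp\cdot x}a_N+O(N^{-5})\quad\text{in }L^2(\Omega),
\end{equation}
where $a_N$ is supported in the support of $a$, and $a_N=N^{-1}\Theta_pa+O(N^{-2})$ in every $C^m$ norm.

We now expand the sines and cosines in \eqref{Oscillating} into exponentials. Each ordering and each choice of signs produces frequencies $p_l=\pm k_{i_1}\pm\dotsb\pm k_{i_l}$. These are nonzero for $l\le3$, so we may apply \eqref{WKB} to each factor $G$ in turn. If the final frequency $p_n$ is nonzero, then integration by parts against $\zeta'$ shows that the corresponding term is $O(N^{-5})$. We have $p_n=0$ only when $n=4$ and all the signs are equal. Since $\chi^3b=b$, $2\sin t=-ie^{it}+ie^{-it}$, and $\Theta_{-p}=-\Theta_p$, these two choices of signs contribute
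$$-2iN^{-3}\int_\Omega b\,\langle\zeta',S\zeta\rangle\,dx+O(N^{-4}),\qquad\text{where}\quad S:=\sum_\pi\Theta_{p_3}\Theta_{p_2}\Theta_{p_1}.$$
Here $\pi$ runs over the permutations of $\{1,2,3,4\}$, and
$$p_1=k_{\pi(1)},\qquad p_2=k_{\pi(1)}+k_{\pi(2)},\qquad p_3=-k_{\pi(4)}.$$

It remains to compute $S$. We have
$$(\alpha\cdot p_3)(\alpha\cdot p_2)(\alpha\cdot p_1)=\alpha\cdot\big((p_3\cdot p_2)p_1-(p_3\cdot p_1)p_2+(p_2\cdot p_1)p_3\big)-i\det(p_1,p_2,p_3)\gamma.$$
Reversing the order of $\pi$ changes $(p_1,p_2,p_3)$ into $(-p_3,-p_2,-p_1)$, so the first term cancels in the sum. Moreover, $\det(p_1,p_2,p_3)=\det(k_{\pi(1)},k_{\pi(2)},k_{\pi(3)})=\sgn\pi$. Let $m_j:=|k_j|^{-2}$. Grouping the permutations according to the partition $\{\{\pi(1),\pi(2)\},\{\pi(3),\pi(4)\}\}$ gives
\begin{align*}
S&=-i\gamma\sum_\pi\frac{(\sgn\pi)\,m_{\pi(1)}m_{\pi(4)}}{|k_{\pi(1)}+k_{\pi(2)}|^2}\\
&=-2i\gamma\bigg(\frac{(m_1-m_2)(m_4-m_3)}{|k_1+k_2|^2}-\frac{(m_1-m_3)(m_4-m_2)}{|k_1+k_3|^2}+\frac{(m_1-m_4)(m_3-m_2)}{|k_1+k_4|^2}\bigg).
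\end{align*}
We have $(m_1,m_2,m_3,m_4)=(1,1,\frac12,\frac16)$, and the three denominators are $2$, $5$, and $3$. Hence $S=-2i\gamma\big(0+\frac1{12}-\frac5{36}\big)=\frac i9\gamma$, and so $-2iS=\frac29\gamma$.
\end{proof}

The second lemma shows that a potential of the form $b\gamma$ creates an imbalance at the origin to first order. Let $G^\perp:=G^\perp_{H_0,s}$, which is bounded from $L^2$ to $\cD$. For $b\in C^\infty_c(\R^3\setminus\{0\},\R)$, we define
$$\ell(b):=\re\big\langle\gamma v_0,\bv\big(G^\perp(b\gamma\psi_0)\big)\big\rangle.$$

\begin{lemma}\label{Lem3}
There exists $b\in C^\infty_c(\R^3_+,\R)$ such that $\ell(b)\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem1} and the Riesz representation theorem, $\ell(b)=\int bg\,dx$ for some $g\in L^1(\R^3)$. Since $S_3v_0=v_0$ and $S_3\gamma=-\gamma S_3$, the reflection symmetry gives $\ell(b\circ\mathcal R_3)=\ell(b)$. Thus $g$ is even in $x_3$, and it suffices to show that $\ell$ is not identically zero.

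Choose $b_0\in C^\infty_c((0,\infty),\R)$ such that $\int_0^\infty b_0(t)\,dt=1$ and $\int_0^\infty b_0(t)t^{2s}\,dt=0$. With $w:=\gamma v_0$, let
$$\phi:=\frac\nu s\Big(\int_r^\infty b_0(t)\,dt\Big)\Psi_w+\frac\kappa s\Big(\int_0^rb_0(t)t^{2s}\,dt\Big)\Phi_w.$$
This function has compact support and equals $\frac\nu s\Psi_w$ near $0$. Using $\nu-\kappa=\kappa s$ and $1-\nu\kappa=s$, we compute
$$h\phi=-iAb_0(r)\Big(-\frac\nu s\Psi_w+\frac\kappa sr^{2s}\Phi_w\Big)=-iAb_0(r)r^{s-1}(-\kappa+iA)w=b_0(r)\Psi_w.$$
Since $\Psi_w$ is homogeneous of degree $s-1>-1$, this identity holds in the sense of distributions in $\R^3$, and $\phi\in X$. Hence $\phi\in\cD$.

Now let $\phi_R(x):=R^{s-1}\phi(x/R)$ and $b_R(x):=R^{-1}b_0(|x|/R)$. Then $h\phi_R=b_R\Psi_w$ and $\bv(\phi_R)=\frac\nu sw$. As $R\to0$, both $\phi_R$ and
$$(H_0-s)\phi_R-b_R\gamma\psi_0=(\beta-s)\phi_R+b_R(1-e^{-\nu r})\Psi_w$$
are $O(R^{s+1/2})$ in $L^2$. Applying $G^\perp$ and using \eqref{Reduced}, we obtain $\phi_R-G^\perp(b_R\gamma\psi_0)\to0$ in $\cD$. Therefore $\ell(b_R)\to\nu/s\ne0$.
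\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr2}]
If $F=\cC$, we take $b$ as in Lemma~\ref{Lem3}. If $F=\tau$, we take any nonnegative $b\in C^\infty_c(\R^3_+)$ which is not identically zero. In both cases, we choose a bounded open set $\Omega$ containing the support of $b$, with $\overline\Omega\subset\R^3_+$, and we take $r_0$ so small that $\Omega\subset\cA$. Let $U_j$ be as in \eqref{Oscillating}, and let
$$d\rho_j:=-\frac1{4\pi}\Delta U_j\,dx.$$
These signed measures are supported in $\Omega$, have zero total mass, and satisfy $V_{\rho_j}=W_{\rho_j}=U_j$. We claim that
\begin{equation}\label{Pr2Eq1}
F_4[\rho_1,\dotsc,\rho_4]\ne0\qquad\text{for large }N.
\end{equation}

We first consider $F=\tau$. Let $v_\pm$ be unit vectors with $\gamma v_\pm=\pm v_\pm$, so that $2\tau=\langle v_+,Tv_+\rangle-\langle v_-,Tv_-\rangle$. By \eqref{InnerSeries} and Lemma~\ref{Lem2} with $G=h^{-1}$ and $\zeta=\zeta'=\Psi_{v_\pm}$,
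$$\tau_4[\rho_1,\dotsc,\rho_4]=\frac{2(1+\kappa^2)}{9N^3}\int_\Omega b\,r^{2s-2}\,dx+O(N^{-4}).$$
This proves \eqref{Pr2Eq1} in this case.

We now consider $F=\cC$. For $I\subset\{1,2,3,4\}$, let $v_I$ be the coefficient of $\prod_{j\in I}\epsilon_j$ in $\bv(\psi_\rho)$, where $\rho=\sum_j\epsilon_j\rho_j$. Then $v_\emptyset=v_0$ and
\begin{equation}\label{Pr2Eq2}
\cC_4[\rho_1,\dotsc,\rho_4]=\sum_I\langle v_I,\gamma v_{I^c}\rangle.
\end{equation}
For $w\in\C^4$ and $z\in\Gamma$, Lemma~\ref{Lem1} provides $\zeta_{z,w}\in L^2$, bounded uniformly in $z$, such that $\langle w,\bv(G_zu)\rangle=\langle\zeta_{z,w},u\rangle$ for all $u\in L^2$. Since $\bv$ vanishes on $C^\infty_c(\R^3\setminus\{0\},\C^4)$, we have $(H_0-\bar z)\zeta_{z,w}=0$ in $\R^3\setminus\{0\}$. By elliptic regularity, the functions $\zeta_{z,w}$ are bounded in $C^\infty(\Omega,\C^4)$ as $z$ ranges over $\Gamma$. For $I\ne\emptyset$, \eqref{OuterSeries} gives
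$$\langle w,v_I\rangle=\frac1{2\pi i}\oint_\Gamma\Sigma_I\,\frac{dz}{z-s},$$
where $\Sigma_I$ is formed with $G=G_z$, $\zeta=\psi_0$, and $\zeta'=\zeta_{z,w}$. By Lemma~\ref{Lem2}, $v_I=O(N^{-4})$ when $I$ has one, two, or three elements, and
$$v_{\{1,2,3,4\}}=\frac2{9N^3}\,\bv\big(G^\perp(b\gamma\psi_0)\big)+O(N^{-4}).$$
Substituting into \eqref{Pr2Eq2}, we obtain $\cC_4[\rho_1,\dotsc,\rho_4]=\frac49N^{-3}\ell(b)+O(N^{-4})$, which again proves \eqref{Pr2Eq1}.

Finally, we pass from signed densities to positive point masses. By \eqref{Integral} and \eqref{Pr2Eq1}, there exist $y_1,\dotsc,y_4\in\Omega$ such that $K_F(y_1,\dotsc,y_4)\ne0$. The real analytic function $(\epsilon_1,\dotsc,\epsilon_4)\mapsto F\big(\sum_j\epsilon_j\delta_{y_j}\big)$ then has a nonzero Taylor coefficient at $0$. It therefore cannot vanish identically on $(0,\epsilon)^4$ for any small $\epsilon>0$.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{Sec4}

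We now combine the results of the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{Th1}]
By Proposition~\ref{Pr2}, there exist small nonnegative measures $\rho,\rho'\in\cM$, each of mass less than $\varepsilon$ and supported on at most four points of $\R^3_+$, such that $\cC(\rho)\ne0$ and $\tau(\rho')\ne0$. The reflection $\mathcal R_1$ preserves $\R^3_+$. By \eqref{Parity}, after replacing $\rho'$ by $(\mathcal R_1)_*\rho'$ if necessary, we may assume that
\begin{equation}\label{Sign}
\tau(\rho')\,\cC(\rho)<0.
\end{equation}
Let $\rho'':=(\mathcal R_3)_*\rho'$, which is supported in $\{x_3<0\}$. With the notation of Proposition~\ref{Pr1}, we define
$$\mu:=(\nu-\|\rho'\|)\delta_0+\rho''_R+\rho.$$
This measure is nonnegative, is supported on at most nine points, and satisfies the required bounds on $\mu(\{0\})$ and $\mu(\R^3)$. The map $f$ fixes the origin and the support of $\rho$, and it coincides with $\mathcal R_3$ on the support of $\rho''_R$. Thus
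$$f_*\mu=(\nu-\|\rho'\|)\delta_0+\rho'_R+\rho.$$
Applying Proposition~\ref{Pr1} to both measures and using \eqref{Parity}, we obtain
$$\lambda_1(f_*\mu)-\lambda_1(\mu)=-\frac{2\tau(\rho')\,\cC(\rho)}{\|\psi_\rho\|_{L^2}^2}\,R^{2s}+o(R^{2s})$$
as $R\to0$. By \eqref{Sign}, this is positive for small $R$. Moreover, $\lambda_1(\mu)>0$ by \eqref{Lowest}.
\end{proof}

\section{Proof of Theorem~\ref{Th2}}\label{Sec5}

We deduce Theorem~\ref{Th2} from Theorem~\ref{Th1} by three continuity arguments. By \eqref{MinMax}, $\lambda_1$ does not increase when the potential $V_\mu$ increases. Moreover, maximizing over $\chi$ shows, as in~\cite{ELS1}, that for $E>-1$, we have $\lambda_1(\mu)\ge E$ if and only if
\begin{equation}\label{Form}
q_{\mu,E}(\varphi):=\int_{\R^3}\bigg(\frac{|\sigma\cdot\nabla\varphi|^2}{1+E+V_\mu}+(1-E-V_\mu)|\varphi|^2\bigg)dx\ge0\qquad\forall\varphi\in C^\infty_c(\R^3,\C^2).
\end{equation}

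\begin{proof}[Proof of Theorem~\ref{Th2}]
By Theorem~\ref{Th1}, there exists $\mu$ supported on at most nine points such that $\mu(\{0\})>1/2$, $\mu(\R^3)<\bar\nu$, and $0<\lambda_1(\mu)<\lambda_1(f_*\mu)$, where $f(x)=(x_1,x_2,|x_3|)$.

\smallskip
We first adjust the total charge by adding a distant nucleus. Let $\theta:=\bar\nu-\mu(\R^3)\in(0,1/2)$ and $y:=(d,0,0)$, and let $\eta$ be either $\mu$ or $f_*\mu$. We claim that
\begin{equation}\label{Th2Eq1}
\lambda_1(\eta)-C/d\le\lambda_1(\eta+\theta\delta_y)\le\lambda_1(\eta)\qquad\text{for large }d.
\end{equation}
The upper bound follows from the monotonicity in the potential. For the lower bound, we use the localization argument of~\cite{ELS1}. Let $J_1,J_2$ be smooth real functions such that $J_1^2+J_2^2=1$, $J_1=0$ for $|x|\ge d/2$, $J_2=0$ for $|x|\le d/4$, and $|\nabla J_i|\le C/d$. Then
$$\sum_{i=1}^2|\sigma\cdot\nabla(J_i\varphi)|^2=|\sigma\cdot\nabla\varphi|^2+\sum_{i=1}^2|\nabla J_i|^2|\varphi|^2.$$
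For large $d$, we have $V_{\theta\delta_y}\le C/d$ on the support of $J_1$ and $V_\eta\le C/d$ on the support of $J_2$. After enlarging $C$, we obtain, for $E\ge0$,
$$q_{\eta+\theta\delta_y,E}(\varphi)\ge q_{\eta,E+C/d}(J_1\varphi)+q_{\theta\delta_y,E+C/d}(J_2\varphi).$$
Since $\eta\ge\theta\delta_0$, we have $\lambda_1(\eta)\le\lambda_1(\theta\delta_y)$. By \eqref{Form}, the right-hand side is therefore nonnegative for $E=\lambda_1(\eta)-C/d$. This proves \eqref{Th2Eq1}. Since $f(y)=y$, for large $d$ the measure
$$\tilde\mu:=\mu+\theta\delta_y=\sum_{i=1}^M\theta_i\delta_{X_i},$$
where $M\le10$ and the points $X_i$ are distinct, has mass $\bar\nu$ and satisfies $0<\lambda_1(\tilde\mu)<\lambda_1(f_*\tilde\mu)$.

\smallskip
Next, we make the contraction strict. For $t\in(0,1)$, rescaling the test functions in \eqref{MinMax} transforms $D_0-V_{(tf)_*\tilde\mu}$ into $t^{-1}\big(D_0+(t-1)\beta-V_{f_*\tilde\mu}\big)$. Hence
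$$\big|t\lambda_1((tf)_*\tilde\mu)-\lambda_1(f_*\tilde\mu)\big|\le1-t.$$
For $t$ close to $1$, the points $Y_i:=tf(X_i)$ thus satisfy the first part of the theorem.

\smallskip
Finally, we smooth the charges. Let $\xi_\epsilon$ be a smooth radial probability density supported in $B(0,\epsilon)$, and let $\eta$ now be either $\sum_i\theta_i\delta_{X_i}$ or $\sum_i\theta_i\delta_{Y_i}$. By Newton's theorem, $V_{\eta*\xi_\epsilon}\le V_\eta$, with equality at distance at least $\epsilon$ from the support of $\eta$. In particular, $\lambda_1(\eta*\xi_\epsilon)\ge\lambda_1(\eta)$. Conversely, if $E>\lambda_1(\eta)$, then $q_{\eta,E}(\varphi)<0$ for some $\varphi$. By dominated convergence, $q_{\eta*\xi_\epsilon,E}(\varphi)<0$ for small $\epsilon$. It follows that $\lambda_1(\eta*\xi_\epsilon)\to\lambda_1(\eta)$ as $\epsilon\to0$, so the strict inequality between the two eigenvalues is preserved for small $\epsilon$.

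Since $|Y_i-Y_j|<|X_i-X_j|$ for $i\ne j$, the map which translates each ball $B(X_i,\epsilon)$ onto $B(Y_i,\epsilon)$ is $1$-Lipschitz on the union of these balls when $\epsilon$ is small. By Kirszbraun's theorem, it extends to a contraction of $\R^3$. This contraction pushes $\big(\sum_i\theta_i\delta_{X_i}\big)*\xi_\epsilon$ forward to $\big(\sum_i\theta_i\delta_{Y_i}\big)*\xi_\epsilon$, which proves the second part of the theorem.
\end{proof}

\end{document}
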